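# When Blocked Variational Inference Overfits: Sharp Rates for Learned Smoothing in Additive Distributional Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Structured additive regression uses many basis functions and relies on learned smoothing variances to prevent overfitting. On large data sets the posterior is often replaced by a Gaussian approximation with independent blocks, and it has been unclear whether the regularization survives. We study this question for general smooth likelihoods, including conditional-shape penalized transformation models. For every blocking in orthonormal coordinates, we bound the error from above and below through one computable quantity, the fraction of posterior variance that the blocks retain.

For tensor-product penalized splines cut into $B$ contiguous blocks, the squared error is at most of order $\varepsilon_n^2+B/n$, where $\varepsilon_n$ is the minimax rate. Once the second term dominates, the variational mean has squared error of order $B/n$ at every truth in the smoothness class. The minimax rate is therefore attained if and only if $B=O(n\varepsilon_n^2)$. In particular, a diagonal approximation of $K$ B-spline coefficients has the error $K/n$ of an unpenalized fit, even when the effect is absent. A diagonal approximation in the eigenbasis of the penalty has the same number of parameters and is adaptively minimax, without logarithmic factors.

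## 1 Introduction

Penalized regression lets the analyst choose a generous basis and leave its effective size to the data. In the Bayesian version, each term has a smoothing variance that is learned together with its coefficients. When the model is too large for Markov chain Monte Carlo, a common substitute is to maximize the evidence lower bound (ELBO) over Gaussian distributions with independent blocks. The accepted price is distorted uncertainty. Point estimates seem safe, because the best factorized approximation to a Gaussian posterior has exactly the right mean. That argument holds the smoothing variances fixed. We show that when they are learned, the variance lost by factorization becomes an error in the fitted functions, and we determine its size.

**Distributional regression.** Distributional regression gives an additive predictor to each parameter of the response distribution (Rigby & Stasinopoulos, 2005), often built from penalized B-splines, or P-splines (Eilers & Marx, 1996; Lang & Brezger, 2004). The conditional-shape penalized transformation model (PTM) of Brachem and Kneib (2026) has predictors for the mean, standard deviation, and standardized shape. Its flexibility is meant to be controlled by shrinking unsupported shape effects. It is fitted with dense Gaussian blocks for small terms and diagonal blocks for large ones, and the authors list this approximation first among their limitations. Kleinemeier and Klein (2023), Lichter et al. (2024), and Callegher et al. (2025) develop and compare other covariance structures. These studies leave open which dependence must be kept for smoothing to work.

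**Frequentist theory.** Bach and Klein (2021) prove near-optimal contraction of the exact posterior for penalized splines in Gaussian regression. General upper bounds for variational posteriors are due to Zhang and Gao (2020), Alquier and Ridgway (2020), and Ohn and Lin (2024). Nieman and Szabó (2025) obtain adaptive rates for sparse Gaussian process approximations. These results give sufficient conditions and do not say what happens when the conditions fail. The closest negative result is Theorem 3.4 of Zhang and Gao (2020), in which a fully factorized family attains only the trivial rate in a piecewise constant Gaussian sequence model.

**Bias of the ELBO.** Turner and Sahani (2011) explain that variational learning can be drawn toward hyperparameters at which the bound is tight. Wang and Titterington (2004) show inconsistency in state space models. Sidén et al. (2017) observe that factorized fits underestimate spatial precision parameters in brain imaging. For linear regression with an isotropic prior, Odgers et al. (2026) show that diagonal approximations inflate predictive variance at the training points, and Harvey et al. (2026) show that the resulting hyperparameter updates underfit. With a smoothing prior the dependence comes from the penalty, and we find the opposite effect.

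**Method of proof.** An exact identity shows that a blocked ELBO charges the fluctuations of the coefficients against a prior in which all other blocks are held fixed. This charge can be too small to offset the gain from fitting noise. To handle non-Gaussian likelihoods, we use the change-of-measure inequality as in T. Zhang (2006), applied after adding Gaussian noise to the coefficients. Such perturbations are familiar from PAC-Bayesian analysis (Audibert & Catoni, 2011). Here the noise is chosen to restore the variance that the blocks have removed.

**Contributions and outline.** The main result, Theorem 4, gives upper and lower error bounds for arbitrary orthogonal blockings, with several additive terms and a likelihood that need not be concave. The bounds match for contiguous blocks and for the standard diagonal families. Section 2 specifies the model, Section 3 analyzes the variational family, and Section 4 proves the theorem. Section 5 applies it to P-splines and PTMs, and Section 6 discusses its scope.

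## 2 Model

The responses $Y_1,\dots,Y_n$ are independent with densities $p(\cdot\mid\eta_0(x_i))$, where the covariates $x_i$ are fixed and $\eta\in\mathbb R^{d_\eta}$ collects all distributional parameters. We fit

$$\eta(x)=\sum_{j=1}^Jf_j(x),\qquad f_j(x)=X_j(x)\gamma_j,\qquad \gamma_j\in\mathbb R^{K_j}.$$

The truth is $\eta_0=\sum_jf_{0j}$, with $|f_{0j}(x_i)|\le L$ for a fixed $L\ge2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|f\|_n^2=n^{-1}\sum_i|f(x_i)|^2$. Positive constants $c,C$ may change between occurrences. They depend only on $J,d_\eta,L$ and the constants in the assumptions. The bases, penalties, blocks, and truth may all change with $n$.

### 2.1 Likelihood, design, and prior

**Assumption 1 (Likelihood).** The densities are positive on a common support, and $\ell=\log p$ is differentiable in $\eta$. For some function $H\ge1$,

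$$|\nabla\ell(y\mid\eta)|\le H(y)e^{C|\eta|},\qquad |\nabla\ell(y\mid\eta)-\nabla\ell(y\mid\eta')|\le H(y)e^{C(|\eta|+|\eta'|)}|\eta-\eta'|.$$

Uniformly on each bounded set of parameters, every moment of $H(Y)$ is bounded, the score has mean zero and covariance at least $cI$, and

$$h^2(\eta,\eta'):=1-\int\sqrt{p(y\mid\eta)p(y\mid\eta')}\,dy\ \ge\ c|\eta-\eta'|^2.$$

**Assumption 2 (Design).** For some $a>0$ and all $i,j$, we have $K_j\le n^{1-a}$ and

$$\|X_j(x_i)\|^2\le CK_j/n,\qquad cI\preceq\sum_iX_j(x_i)^\top X_j(x_i)\preceq CI.$$

There are subspaces $Z_j$ of bounded dimension such that $n\|\sum_jX_j\gamma_j\|_n^2\ge c\sum_j\operatorname{dist}(\gamma_j,Z_j)^2$ for all coefficients.

The subspaces $Z_j$ allow several terms to share a constant.

**Assumption 3 (Prior).** The terms are independent a priori. Given $\omega_j=\log\tau_j^2$, the vector $\gamma_j$ is centered Gaussian with precision $w_j\tau_j^{-2}P_j$. The $l$th smallest eigenvalue of $P_j$ lies between $cl^{1/\theta_j}$ and $Cl^{1/\theta_j}$ for a fixed $\theta_j\in(0,1)$, and $n^{-C}\le w_j\le K_j^{-1/\theta_j}$. The density $\pi$ of $\omega_j$ satisfies

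$$c\exp(-C|\omega|-Ce^{C\omega})\le\pi(\omega)\le Ce^{-c|\omega|}.$$

This includes the Weibull$(1/2,\cdot)$ hyperprior for $\tau_j^2$ used by Brachem and Kneib (2026), and half-normal and half-Cauchy hyperpriors for $\tau_j$. Section 5 verifies the assumptions for P-splines and PTMs.

### 2.2 The benchmark

The effective dimension of term $j$ at penalty weight $\lambda>0$ is

$$e_j(\lambda)=\operatorname{tr}(I+\lambda P_j)^{-1}.$$

Fix any weights $\lambda_j^*\in[K_j^{-1/\theta_j},1]$ and any approximants $f_j^*=X_j\gamma_j^*$ with $|f_j^*(x_i)|\le L-1$. Let $N_n$ be a number with

$$N_n\ge\log n+\sum_j\Big\{n\|f_j^*-f_{0j}\|_n^2+\lambda_j^*\gamma_j^{*\top}P_j\gamma_j^*+e_j(\lambda_j^*)\Big\}.\tag{1}$$

Thus $N_n/n$ is the usual bound on squared bias plus variance for well-chosen penalty weights. These choices enter only the analysis.

## 3 Blocked Gaussian variational family

A *blocking* of term $j$ is a decomposition of $\mathbb R^{K_j}$ into orthogonal subspaces with projections $\Pi_b$. For a matrix $A$, its block-diagonal part is $A^\flat=\sum_b\Pi_bA\Pi_b$. The variational distributions are

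$$q=\prod_j\mathcal N(\gamma_j\mid m_j,\Sigma_j)\,\mathcal N(\omega_j\mid\nu_j,v_j),\qquad\Sigma_j=\Sigma_j^\flat\succ0.$$

We call $q$ *admissible* if each $f_j(x_i)$ has mean of norm at most $L$ and covariance of trace at most $L$ under $q$. The fit $\hat q$ is any admissible distribution whose ELBO is within $N_n$ of the admissible supremum. Its means are denoted by $\hat f_j$ and $\hat\eta$. The penalty weight selected by $q$ is $\lambda_j=\mathbb E_q(w_j\tau_j^{-2})$, and $\hat\lambda_j$ is its value at $\hat q$.

### 3.1 The variational objective

Stack the means into $m$. Let $\Sigma$, $\mathbf P$, and $\mathbf P^\flat$ be the direct sums of the $\Sigma_j$, $\lambda_jP_j$, and $\lambda_jP_j^\flat$. Write $\mathcal K(A,A')$ for the Kullback–Leibler divergence of $\mathcal N(0,A)$ from $\mathcal N(0,A')$, and put

$$\mathcal L(\gamma)=\sum_i\big\{\ell(Y_i\mid\eta(x_i))-\ell(Y_i\mid\eta_0(x_i))\big\}.$$

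**Proposition 1 (Decomposition of the ELBO).** *Up to a term that does not depend on $q$, the ELBO equals*

$$G(q)=\mathbb E_q\mathcal L-\operatorname{pen}(q)+\sum_j\chi_j,\qquad \operatorname{pen}(q)=\tfrac12m^\top\mathbf Pm+\mathcal K\big(\Sigma,(\mathbf P^\flat)^{-1}\big),$$

*where $\chi_j=-K_jv_j/4+\frac12\log v_j+\mathbb E_q\log\pi(\omega_j)$. For some $c_0>0$, we always have $\chi_j\le C\log n-c_0|\log\lambda_j|$. If $v_j=1/K_j$ and $\lambda_j\in[K_j^{-1/\theta_j},1]$, then $\chi_j\ge-C\log n$.*

*Proof.* Suppress $j$. We have $\log\lambda=\log w-\nu+v/2$ and $\operatorname{tr}(P\Sigma)=\operatorname{tr}(P^\flat\Sigma)$. Hence the expected log prior of $\gamma$ plus its entropy is

$$-\frac\lambda2m^\top Pm-\mathcal K\big(\Sigma,(\lambda P^\flat)^{-1}\big)-\frac{Kv}4-\frac12\log\frac{\det P^\flat}{\det P}.$$

The last term does not depend on $q$. Adding the contribution of $\omega$ gives the identity.

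Take $c_0\le1/4$ with $\pi(\omega)\le Ce^{-c_0|\omega|}$. Then

$$\mathbb E_q\log\pi\le C-c_0|\nu|\le C\log n-c_0|\log\lambda|+v/8,$$

and $-v/8+\frac12\log v$ is bounded above. Under the conditions for the lower bound, $-C\log n\le\nu\le1$, so the lower bound on $\pi$ gives the claim. ∎

The mean is penalized by the full matrix $\mathbf P$, while the fluctuations see only $\mathbf P^\flat$. This mismatch causes the overfitting.

### 3.2 Retained variance

In a Gaussian model with unit information, the posterior covariance is $(I+\lambda P_j)^{-1}$, and its best blocked approximation has covariance $(I+\lambda P_j^\flat)^{-1}$. Define

$$e_j^\flat(\lambda)=\operatorname{tr}(I+\lambda P_j^\flat)^{-1},\qquad\rho_j(\lambda)=\frac{e_j^\flat(\lambda)}{e_j(\lambda)},\qquad B_j(t)=\sup\{e_j(\lambda):\rho_j(\lambda)\le t\},$$

with $\sup\emptyset=0$. Thus $\rho_j$ is the fraction of variance retained, and $B_j(t)$ is the largest effective dimension at which that fraction is at most $t$. Neither depends on the data or the likelihood. We also need the complexity charge

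$$\varphi_j(\lambda)=\tfrac12\log\det\{I+(\lambda P_j^\flat)^{-1}\}.$$

**Lemma 2 (Spectral bounds).** *Let $\theta=\max_j\theta_j<1$. For every blocking, the following hold.*

1. *We have $\rho_j\le1$. The positive part of $(I+\lambda P_j)^{-1}-(I+\lambda P_j^\flat)^{-1}$ has trace at most $e_j(\lambda)\sqrt{1-\rho_j(\lambda)}$.*
2. *For $s\le1\le u$, we have $e_j(\lambda/s)\ge cs^\theta e_j(\lambda)-C$ and $e_j(\lambda/u)\le Cu^\theta\{e_j(\lambda)+1\}$.*
3. *We have $\varphi_j\ge e_j^\flat/2$. If $K_j^{-1/\theta_j}\le\lambda\le1$, then $\varphi_j(\lambda)\le Ce_j(\lambda)\sqrt{\rho_j(\lambda)}$.*

*Proof.* Let $Q=I+\lambda P_j$ and $M=Q^{-1/2}-Q^{1/2}(Q^\flat)^{-1}$. Since $\operatorname{tr}\{Q(Q^\flat)^{-2}\}=\operatorname{tr}(Q^\flat)^{-1}$, we have $\operatorname{tr}(M^\top M)=e_j-e_j^\flat$. Moreover, $Q^{-1}-(Q^\flat)^{-1}=Q^{-1/2}M$. By Cauchy–Schwarz, this matrix has trace norm at most $\{e_j(e_j-e_j^\flat)\}^{1/2}$. This proves part 1.

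Assumption 3 gives $e_j(\lambda)\le C\min(K_j,\lambda^{-\theta_j})$ for all $\lambda$, with a matching lower bound for $\lambda\le1$. Part 2 follows, since $s^\theta e_j(\lambda)\le C$ when $\lambda>s$.

The first claim of part 3 follows from $\log(1+x)\ge x/(1+x)$. For the second, use $\varphi_j(\lambda)=\frac12\int_\lambda^\infty e_j^\flat(t)\,dt/t$ and

$$e_j^\flat(t)\le\{e_j^\flat(\lambda)e_j(t)\}^{1/2}\le Ce_j^\flat(\lambda)^{1/2}t^{-\theta_j/2},\qquad t\ge\lambda.$$

Integrate, and note that $\lambda^{-\theta_j}\le Ce_j(\lambda)$ on the stated range. ∎

**An illustration.** Let $Y\sim\mathcal N(\gamma,I_K)$ with true $\gamma=0$. Use a cyclic first-order random-walk penalty with weight $\lambda$ and a diagonal approximation. After maximizing over the means and variances, the expected ELBO per coefficient tends, up to a constant, to

$$\tfrac12\big\{(1+4\lambda)^{-1/2}-\log(1+1/(2\lambda))\big\}.$$

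Its maximizer solves $y^4-4y^3=1$ with $y=\sqrt{1+4\lambda}$. The effective dimension there is about $K/y\approx0.249K$, so a quarter of the basis is spent on pure noise. This calculation is not used below.

## 4 Error rates of the variational fit

For an admissible $q$, define

$$\mathcal R=n\,\mathbb E_q\|\eta-\eta_0\|_n^2,\qquad V_j=\operatorname{dist}(m_j-\gamma_j^*,Z_j)^2.$$

The terms are independent under $q$, so Assumption 2 and (1) give

$$\operatorname{tr}\Sigma\le C\mathcal R,\qquad\sum_jV_j\le C\big(n\|\mathbb E_q\eta-\eta_0\|_n^2+N_n\big)\le C(\mathcal R+N_n).\tag2$$

### 4.1 Upper bounds for the objective

In the next lemma, each $\lambda_j$ is rounded down to an integer power of $1+1/n$, and $\bar e=\sum_je_j(\lambda_j)$. The left-hand sides use the original value $G(q)$.

**Lemma 3 (Change of measure with added noise).** *Fix $s\in(0,1]$, $u\ge1$, and a set $\mathcal J$ of terms. With probability tending to one, every admissible $q$ satisfies*

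$$G(q)\le-c\mathcal R+C(\bar e+N_n)\tag3$$

*and*

$$\begin{aligned}G(q)\le{}&Cs(\mathcal R+N_n)+C\log n-\sum_j\varphi_j(\lambda_j/s)+C\sum_{j\in\mathcal J}\Big\{u(V_j+1)+\frac{e_j(\lambda_j/u)}u\Big\}\\&+\frac Cs\sum_{j\notin\mathcal J}e_j(\lambda_j/s)\sqrt{1-\rho_j(\lambda_j/s)}.\end{aligned}\tag4$$

*The constants do not depend on $s$ or $u$.*

*Proof.* Rounding increases $\operatorname{pen}(q)$ by at most $\sum_jK_j/(2n)\le J$ and changes each $\log\lambda_j$ by at most one. We may therefore use the rounded weights throughout.

*Adding noise.* Put $H_i=H(Y_i)$. With probability tending to one,

$$\sum_iH_iX_j(x_i)^\top X_j(x_i)\preceq CI\quad\text{for all }j.\tag5$$

Indeed, the moment condition gives $\max_iH_i\le n^{a/2}$ with probability tending to one, and the truncated summands have norm at most $Cn^{-a/2}$. The matrix Chernoff inequality (Tropp, 2012) then applies. It states that independent positive semidefinite $K\times K$ matrices of norm at most $b$, whose means sum to at most $\mu I$, have a sum of norm above $2\mu$ with probability at most $Ke^{-\mu/(3b)}$.

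Let $\Psi\succeq0$ have norm bounded independently of $n$, and let $q'=\mathcal N(m,\Sigma+\Psi)$. The noise $\xi_i$ added to $\eta(x_i)$ has variance $O(n^{-a})$, so its covariance has trace at most one for large $n$. By Assumption 1,

$$|\ell(Y_i\mid\eta+\xi_i)-\ell(Y_i\mid\eta)-\xi_i^\top\nabla\ell(Y_i\mid\eta)|\le H_ie^{C(|\eta|+|\xi_i|)}|\xi_i|^2.\tag6$$

The linear term has mean zero over the noise. Both $\eta(x_i)$ and $\xi_i$ are Gaussian with bounded means and variances. Cauchy–Schwarz therefore bounds the expected right-hand side by $CH_i\mathbb E|\xi_i|^2$. Summing and using (5) gives

$$\mathbb E_q\mathcal L\le\mathbb E_{q'}\mathcal L+C\operatorname{tr}\Psi.\tag7$$

*Reference distributions.* Admissibility gives $|m_j-\gamma_j^*|\le C\sqrt n$. Hence there is a deterministic set of at most $n^C$ vectors $\gamma^\circ$, built from nets in the spaces $\gamma_j^*+Z_j$, one of which satisfies $|m_j-\gamma_j^\circ|^2\le V_j+1$ for all $j$.

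Given constants $u_j>0$, let

$$Q=\bigoplus_j(\lambda_jP_j+u_jI),\qquad\Omega=(\mathbf P^\flat+sI)^{-1},$$

and let $\bar\gamma$ minimize $\gamma^\top\mathbf P\gamma+\sum_ju_j|\gamma_j-\gamma_j^\circ|^2$. The minimum is nonnegative, so

$$(m-\bar\gamma)^\top Q(m-\bar\gamma)\le m^\top\mathbf Pm+\sum_ju_j(V_j+1).$$

The formula for Gaussian divergences gives

$$\mathcal K(\Sigma,\Omega)=\mathcal K\big(\Sigma,(\mathbf P^\flat)^{-1}\big)+\frac s2\operatorname{tr}\Sigma-\sum_j\varphi_j(\lambda_j/s).$$

Consequently,

$$\begin{aligned}\mathcal D&:=\tfrac12(m-\bar\gamma)^\top Q(m-\bar\gamma)+\mathcal K(\Sigma,\Omega)\\&\le\operatorname{pen}(q)+\frac12\sum_ju_j(V_j+1)+\frac s2\operatorname{tr}\Sigma-\sum_j\varphi_j(\lambda_j/s).\end{aligned}\tag8$$

Our reference distribution is $\Gamma=\mathcal N(\bar\gamma,\Omega+\Psi)$. In both uses below, $\Psi$ depends only on the rounded weights.

*Change of measure.* Let $h_i^2=h^2(\eta(x_i),\eta_0(x_i))$, and let $\Phi$ be either $\mathcal L$ or $\mathcal L/2+\sum_ih_i^2$. For fixed $\gamma$, the expectation of $e^\Phi$ under the true distribution is at most one. Give each pair $(\lambda,\gamma^\circ)$ the weight $\exp(-\frac{c_0}2\sum_j|\log\lambda_j|)$. These weights sum to at most $n^C$. By Markov's inequality and a union bound, with probability at least $1-2/n$, all reference distributions satisfy

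$$\log\int e^\Phi\,d\Gamma\le\Lambda:=C\log n+\frac{c_0}2\sum_j|\log\lambda_j|.$$

The Donsker–Varadhan inequality then gives

$$\mathbb E_{q'}\Phi\le\operatorname{KL}(q'\|\Gamma)+\Lambda.\tag9$$

By Proposition 1, $2\Lambda+\sum_j\chi_j\le C\log n$.

*Proof of (4).* Choose $\Psi$ term by term. For $j\in\mathcal J$, take $u_j=u$ and $\Psi_j=Q_j^{-1}$. For $j\notin\mathcal J$, take $u_j=s$ and let $\Psi_j$ be the positive part of $Q_j^{-1}-\Omega_j$. Then $\Omega+\Psi\succeq Q^{-1}$. Data processing gives $\mathcal K(\Sigma+\Psi,\Omega+\Psi)\le\mathcal K(\Sigma,\Omega)$. Therefore $\operatorname{KL}(q'\|\Gamma)\le\mathcal D$.

Combine (7), (8), and (9) with $\Phi=\mathcal L$, and use (2). For $j\in\mathcal J$ we have $\operatorname{tr}\Psi_j=e_j(\lambda_j/u)/u$, and Lemma 2(1) bounds the other traces. This proves (4).

*Proof of (3).* Repeat the construction with $s$ and all $u_j$ equal to a constant $s_0\le1$, and take $\Psi=\Omega+2Q^{-1}$. Then $\Omega+\Psi\succeq2Q^{-1}$. By data processing and convexity of $\mathcal K$ in its first argument,

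$$\mathcal K(\Sigma+\Psi,\Omega+\Psi)\le\mathcal K(\Sigma+\Omega,2\Omega)\le\tfrac12\mathcal K(\Sigma,\Omega).$$

Hence $\operatorname{KL}(q'\|\Gamma)\le\mathcal D/2$. Lemma 2(1) also gives $\operatorname{tr}\Psi\le3\bar e/s_0$.

Under $q'$, the error $\eta(x_i)-\eta_0(x_i)$ is Gaussian with bounded second moment. Its fourth moment is at most three times the square of its second. By Cauchy–Schwarz and Markov's inequality, at least half of the second moment comes from a fixed ball. Assumption 1 thus yields $\sum_i\mathbb E_{q'}h_i^2\ge c\mathcal R$. Using (9) with $\Phi=\mathcal L/2+\sum_ih_i^2$, together with (2), (7), and (8), we obtain

$$G(q)\le-c\mathcal R+Cs_0(\mathcal R+N_n)+C\bar e/s_0+C\log n.$$

A sufficiently small fixed $s_0$ gives (3). ∎

### 4.2 Main result

**Theorem 4 (Lost variance and overfitting).** *Under Assumptions 1–3, there are constants $0<t_-<t_+<1$ such that the following holds for every choice of blockings. Put $B_j^\pm=B_j(t_\pm)$. With probability tending to one, every fit $\hat q$ has both properties below.*

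1. *The error and the selected effective dimension satisfy*

$$n\,\mathbb E_{\hat q}\|\eta-\eta_0\|_n^2+\sum_je_j(\hat\lambda_j)\le C\Big(N_n+\sum_jB_j^+\Big).$$

2. *If a set $\mathcal J$ of terms satisfies $\sum_{j\in\mathcal J}B_j^-\ge C\big(N_n+\sum_{j\notin\mathcal J}B_j^+\big)$, then*

$$\min\Big\{\|\hat\eta-\eta_0\|_n^2,\ \sum_{j\in\mathcal J}\|\hat f_j-f_{0j}\|_n^2\Big\}\ge\frac cn\sum_{j\in\mathcal J}B_j^-.$$

Part 2 concerns the variational *means*. It holds at each individual truth, and it locates the error in the badly blocked terms.

*Proof.* We first construct distributions with a large ELBO and then compare them with Lemma 3.

*Step 1: a well-regularized candidate.* Let $U_i=\nabla\ell(Y_i\mid\eta_0(x_i))$ and $z_j=\sum_iX_j(x_i)^\top U_i$. Consider an admissible $q$ with means $m_j=\gamma_j^*+g_j$, weights $\lambda_j\in[K_j^{-1/\theta_j},\lambda_j^*]$, and

$$\Sigma_j=(I+\lambda_jP_j^\flat)^{-1},\qquad v_j=1/K_j.$$

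Put $r_i=\sum_j(f_j^*-f_{0j})(x_i)$. By Chebyshev's inequality, both $|\sum_ir_i^\top U_i|$ and $\sum_iH_i|r_i|^2$ are at most $CN_n$ with probability tending to one. Expanding around $\eta_0$ as in (6) and using (5) gives

$$\mathbb E_q\mathcal L\ge\sum_j\big\{g_j^\top z_j-C|g_j|^2-Ce_j^\flat(\lambda_j)\big\}-CN_n.$$

We also have

$$\mathcal K\big(\Sigma_j,(\lambda_jP_j^\flat)^{-1}\big)=\varphi_j(\lambda_j)-\tfrac12e_j^\flat(\lambda_j),\qquad\tfrac12\lambda_jm_j^\top P_jm_j\le N_n+\lambda_jg_j^\top P_jg_j.$$

Proposition 1 and Lemma 2(3) now yield

$$G(q)\ge\sum_j\Big\{g_j^\top z_j-Cg_j^\top(I+\lambda_jP_j)g_j-Ce_j(\lambda_j)\sqrt{\rho_j(\lambda_j)}\Big\}-CN_n.\tag{10}$$

The choice $g_j=0$, $\lambda_j=\lambda_j^*$ is admissible for large $n$, because $\Sigma_j\preceq I$. Hence $\sup G\ge-CN_n$.

*Step 2: a candidate that fits noise.* Let $t>0$ be small, and choose $j$ maximizing $B_j(t)$. Suppose that $B_j(t)\ge4N_n$. Choose $\lambda_j$ with $\rho_j(\lambda_j)\le t$ and $e_j(\lambda_j)\ge B_j(t)/2$. Then $\lambda_j<\lambda_j^*$ by (1). Also $\lambda_j\ge K_j^{-1/\theta_j}$, because smaller weights have $I+\lambda P_j^\flat\preceq CI$ and hence $\rho_j\ge1/C>t$.

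Put $A=(I+\lambda_jP_j)^{-1}$ and $g_j=\zeta Az_j$ for a small constant $\zeta$. Keep the other terms as in Step 1. Each coordinate of $X_j(x_i)g_j$ is a linear form in the independent centered scores, with squared coefficients summing to $O(n^{-a})$. All moments of the scores are bounded. The Marcinkiewicz–Zygmund inequality and a union bound therefore give $\max_i|X_j(x_i)g_j|\to0$ in probability. Thus the candidate is admissible with probability tending to one.

The quadratic form $z_j^\top Az_j$ has mean at least $ce_j(\lambda_j)$ and variance at most $C\operatorname{tr}A^2\le Ce_j(\lambda_j)$. Since $e_j(\lambda_j)\ge\log n$, it exceeds half its mean with probability tending to one. The $j$th summand in (10) is then at least

$$(\zeta-C\zeta^2)z_j^\top Az_j-C\sqrt t\,e_j(\lambda_j)\ge ce_j(\lambda_j),$$

if first $\zeta$ and then $t$ are small enough. When $B_j(t)<4N_n$, we use Step 1 instead. In both cases,

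$$G(\hat q)\ge c_1\sum_jB_j(t)-CN_n\tag{11}$$

for every fixed $t\le t_0$, where $c_1$ and $t_0$ do not depend on $t$. Set $t_-=\min(t_0,c_1,1/4)$.

*Step 3: comparison.* Apply Lemma 3 to $\hat q$, with $s$ and $u$ still to be chosen. From (3) and (11),

$$\mathcal R\le C(\bar e+N_n).\tag{12}$$

Write $e_j'=e_j(\lambda_j/s)$ and $\rho_j'=\rho_j(\lambda_j/s)$. For $j\in\mathcal J$, either $\rho_j'>t_-$ or $e_j'\le B_j^-$. In both cases Lemma 2(3) gives

$$-\varphi_j(\lambda_j/s)\le-\frac{t_-}2e_j'+\frac{t_-}2B_j^-.$$

Given $s$, choose $t_+\in[3/4,1)$ so that $C\sqrt{1-t_+}/s\le1/8$, with $C$ from (4). For $j\notin\mathcal J$, either $\rho_j'>t_+$ or $e_j'\le B_j^+$. In both cases,

$$-\varphi_j(\lambda_j/s)+\frac Cse_j'\sqrt{1-\rho_j'}\le-\frac14e_j'+C_sB_j^+,$$

where $C_s$ depends on $s$. Insert these bounds and (12) into (4), and apply Lemma 2(2). Using (11) and $t_-\le c_1$, we find

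$$\frac{c_1}2\sum_{j\in\mathcal J}B_j^-+\big(ct_-s^\theta-Cs-Cu^{\theta-1}\big)\bar e\le C_{s,u}\Big(\sum_{j\in\mathcal J}V_j+N_n+\sum_{j\notin\mathcal J}B_j^+\Big).$$

Because $\theta<1$, we can fix $s$ small and then $u$ large so that the coefficient of $\bar e$ is positive. Therefore, simultaneously for the finitely many sets $\mathcal J$,

$$\bar e+\sum_{j\in\mathcal J}B_j^-\le C\Big(\sum_{j\in\mathcal J}V_j+N_n+\sum_{j\notin\mathcal J}B_j^+\Big).\tag{13}$$

Taking $\mathcal J=\emptyset$ and using (12) proves part 1, since rounding down only increases $e_j$.

Under the hypothesis of part 2 with a sufficiently large constant, (13) gives $\sum_{j\in\mathcal J}V_j\ge c\sum_{j\in\mathcal J}B_j^-$. The bound for $\hat\eta$ follows from (2). The bound for the individual terms follows from $V_j\le C(n\|\hat f_j-f_{0j}\|_n^2+N_n)$. ∎

## 5 Applications

### 5.1 Penalized splines

#### 5.1.1 Model specification

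Let each term enter one coordinate of $\eta$ as a tensor-product spline in $d$ covariates. We suppress $j$ when discussing a single term. It has $k>r$ B-splines per direction on equally spaced knots, of a fixed order at least $r$, so that $K=k^d\le n^{1-a}$. Assume $2r>d$, which includes second-order penalties in up to three dimensions.

The B-spline coefficients $\beta$ have prior precision

$$\tau^{-2}\Big(\sum_{m=1}^d\Delta_m^\top\Delta_m+k^{-2r}I\Big),$$

where $\Delta_m$ takes $r$th differences in direction $m$. The small ridge makes the prior proper. In the notation of Section 2,

$$\gamma=(n/K)^{1/2}\beta,\qquad P=I+k^{2r}\sum_m\Delta_m^\top\Delta_m,\qquad w=Kk^{-2r}/n,\qquad\theta_j=d/(2r).$$

Let the covariates be independent draws from a density on the unit cube that is bounded above and away from zero. Terms entering the same coordinate of $\eta$ use disjoint sets of covariates. Terms entering different coordinates may share covariates freely. The likelihood satisfies Assumption 1, and the hyperpriors are as in Assumption 3.

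Suppose that $f_{0j}$ lies in a fixed Hölder ball of order $\alpha_j\le r_j$, that $k_j\ge n^{1/(2\alpha_j+d_j)}$, and that $L$ is sufficiently large. Appendix A verifies Assumptions 2 and 3 and shows that we can take $N_n=Cn\varepsilon_n^2$, where

$$\varepsilon_n=\max_jn^{-\alpha_j/(2\alpha_j+d_j)}$$

is the usual minimax rate (Stone, 1982, 1985). Terms with $f_{0j}=0$ may be omitted from the maximum, provided $\varepsilon_n^2\ge(\log n)/n$.

#### 5.1.2 Results

A *box blocking* cuts each coefficient direction into $M$ consecutive intervals with lengths between $k/(2M)$ and $2k/M$. Its blocks are the $M^d$ products of these intervals. The case $M=1$ is a dense block, and $M=k$ is the diagonal family.

**Proposition 5 (Variance retained by spline blockings).** *Fix $t\in(0,1)$.*

1. *For a box blocking, $B(t)\le C_tM^d$. If $M\ge C_t$, then also $B(t)\ge c_tM^d$.*
2. *Consider the diagonal family in an orthonormal basis whose vectors all satisfy $b^\top Pb\ge ck^{2r}$. If $k\ge C_t$, then $c_tK\le B(t)\le K$.*
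3. *For the diagonal family in an eigenbasis of $P$, $B(t)=0$.*

*Proof.* Let $\Delta$ be the one-dimensional difference matrix. Let $\xi_i$ and $\xi_i^\flat$ be the increasing eigenvalues of $k^{2r}\Delta^\top\Delta$ and of its block-diagonal part. By Appendix A, $1+\xi_i\asymp i^{2r}$. The two matrices differ only among indices within distance $r$ of a cut. Their difference thus has rank at most $R=2rM$, and

$$\xi_{i-R}\le\xi_i^\flat\le\xi_{i+R}$$

whenever the indices are in range. The eigenvalues of $P$ and $P^\flat$ are $1+\sum_m\xi_{i_m}$ and $1+\sum_m\xi_{i_m}^\flat$.

For $\lambda\le1$, put $\kappa=\min(k,\lambda^{-1/(2r)})$, so that $e(\lambda)\asymp\kappa^d$. By interlacing, $e^\flat(\lambda)$ is at least the contribution to $e(\lambda)$ of the multi-indices whose entries all exceed $R$. The remaining multi-indices contribute at most $CM\kappa^{d-1}$. Hence $\rho(\lambda)\ge1-CM/\kappa$, and $\rho(\lambda)\le t$ forces $e(\lambda)\le C_tM^d$. For $\lambda>1$ we have $e(\lambda)\le C$. This proves the upper bound.

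For the lower bound, let $M\ge4r$. Each interval then has at least $r$ indices outside it on one side. A vector $y$ supported on an interval of length $l$ is the $r$-fold cumulative sum, starting from that side, of its $r$th differences, up to sign. Thus $|y|\le l^r|\Delta y|$, which gives $\xi_1^\flat\ge(M/2)^{2r}$. With interlacing, we obtain $1+\xi_i^\flat\ge c(M+i)^{2r}$. Since $2r>d$,

$$e^\flat(\lambda)\le\frac C\lambda\sum_{i\in\mathbb N^d}(M+|i|)^{-2r}\le\frac{CM^{d-2r}}\lambda.\tag{14}$$

For $\lambda=\kappa^{-2r}$ with $1\le\kappa\le k$, this gives $\rho(\lambda)\le C(\kappa/M)^{2r-d}$. Taking $\kappa$ to be a small multiple of $M$ proves part 1.

In part 2, $e^\flat(\lambda)\le CK/(\lambda k^{2r})$, which is (14) with $M=k$. In part 3, $P^\flat=P$ and $\rho\equiv1$. ∎

Theorem 4 and Proposition 5 give the following two results directly.

**Corollary 6 (Each block costs a degree of freedom).** *Use box blockings with $B=\sum_jM_j^{d_j}$ blocks in total. With probability tending to one,*

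$$\mathbb E_{\hat q}\|\eta-\eta_0\|_n^2\le C\big(\varepsilon_n^2+B/n\big).$$

*If $B\ge Cn\varepsilon_n^2$, then at every truth in the Hölder balls, with probability tending to one,*

$$cB/n\le\|\hat\eta-\eta_0\|_n^2\le CB/n.$$

*Thus the variational mean attains the rate $\varepsilon_n$ if and only if $B=O(n\varepsilon_n^2)$.*

**Corollary 7 (Diagonal families).** *Let $K_{\rm tot}=\sum_jK_j\ge Cn\varepsilon_n^2$. With probability tending to one, the diagonal family in B-spline coordinates has*

$$\|\hat\eta-\eta_0\|_n^2\asymp K_{\rm tot}/n,$$

*whereas the diagonal family in the eigenbases of the penalties has $\mathbb E_{\hat q}\|\eta-\eta_0\|_n^2\le C\varepsilon_n^2$.*

The two fits use the same model, the same prior, and the same number of variational parameters, and neither knows the smoothness. For example, take one twice differentiable function, $r=2$, and $K=n^{1/2}$. The squared errors are of order $n^{-1/2}$ and at most $n^{-4/5}$, respectively.

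A generic rotation does not help. We have $\operatorname{tr}P/K\ge k^{2r}$ and $\|P\|\le Ck^{2r}$. By concentration on the sphere, a uniformly random orthonormal basis satisfies Proposition 5(2) with probability at least $1-CKe^{-cK}$.

### 5.2 Penalized transformation models

The conditional-shape PTM has parameters $\eta=(\mu,\log\sigma,\delta)$. The shape vector $\delta\in\mathbb R^D$ sums to zero and is expressed in orthonormal coordinates, with $D$ fixed. With the standard Gaussian reference $F_Z$, the distribution function is

$$F(y\mid\eta)=F_Z\Big\{\tilde h_\delta\Big(\tilde\sigma_\delta\frac{y-\mu}\sigma+\tilde\mu_\delta\Big)\Big\}.$$

Here $\tilde h_\delta$ is an increasing cubic spline that equals the identity outside a fixed interval. The numbers $\tilde\mu_\delta$ and $\tilde\sigma_\delta$ are the mean and standard deviation of $\tilde h_\delta^{-1}(Z)$ for $Z\sim F_Z$.

**Proposition 8 (Regularity of the PTM).** *This likelihood satisfies Assumption 1.*

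The proof is in Appendix B. Corollaries 6 and 7 therefore hold for the PTM likelihood with the priors of Section 5.1.

Theorem 4(2) also locates the error. Give the location and scale terms dense blocks, and treat the $K_\delta\ge Cn\varepsilon_n^2$ B-spline coefficients of the shape terms diagonally. Then, with probability tending to one,

$$\sum_{\text{shape terms}}\|\hat f_j-f_{0j}\|_n^2\ge cK_\delta/n.$$

This holds even if the data come from the Gaussian location–scale submodel, in which every shape effect is zero. With dense or eigenbasis blocks for all terms, the error returns to order $\varepsilon_n^2$, and the absent shape terms do not enter that rate.

## 6 Discussion

The covariance structure of a variational approximation helps determine the point estimate whenever smoothing is learned. If the blocks retain most of the posterior variance at all resolutions beyond the benchmark, the fit attains the benchmark rate. If they retain little of it at some much finer resolution, the ELBO prefers to fit noise. Under a diagonal approximation in B-spline coordinates, enlarging an already sufficient basis therefore makes the rate worse.

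The results suggest two practical steps. First, $\rho_j(\lambda)$ can be computed from the penalty and the blocks before fitting. It should be computed after constraints have been absorbed, since the choice of coordinates matters. Second, large terms can keep a diagonal approximation if the penalty is diagonalized first. For tensor products this needs only the eigenvectors of the marginal penalties.

The theory has four limitations.

1. For a general blocking, the bounds need not match when $\rho_j$ stays between $t_-$ and $t_+$ over a wide range of resolutions. We have not determined sharp thresholds.
2. Each term has a proper prior with one learned variance. Improper priors, inverse-gamma hyperpriors, and terms with several learned variances are not covered. The shape terms of Brachem and Kneib (2026) have several learned variances, so we make no claim about their reported fits.
3. Blocks are orthogonal and lie within terms, each smoothing variance has its own factor, and the variational means and variances are bounded. Non-centered parameterizations require a separate analysis.
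4. The results concern near-maximizers of the ELBO. They do not describe an optimizer stopped far from the maximum, and they do not establish coverage of credible intervals.

## A Details for penalized splines

**Eigenvalues.** Adding $r$ cyclic rows to $\Delta$ turns $\Delta^\top\Delta$ into a circulant matrix with eigenvalues $\{2\sin(\pi i/k)\}^{2r}$, $i=0,\dots,k-1$. The added matrix is positive semidefinite with rank at most $r$, so interlacing gives $1+\xi_i\asymp i^{2r}$. The eigenvalues of $P$ are thus comparable to $|i|^{2r}$ for $i\in\{1,\dots,k\}^d$. Its $l$th smallest eigenvalue is comparable to $l^{2r/d}$, as Assumption 3 requires.

**Design.** B-splines are nonnegative and sum to one, so $\|X_j(x)\|^2\le K_j/n$. Their stability (de Boor, 2001) gives $n\int|f_j|^2\asymp|\gamma_j|^2$. Let $Z_j$ be the constant coefficient vectors. Distinct centered terms are orthogonal under Lebesgue measure, so

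$$n\int\Big|\sum_jf_j\Big|^2\ge c\sum_j\operatorname{dist}(\gamma_j,Z_j)^2.$$

The density bounds transfer these inequalities to the population norm. Splitting $\eta$ into a constant and centered terms also shows that $\sup|\eta|^2\le C\max_jK_j\int|\eta|^2$ on the additive spline space.

Apply the upper and lower matrix Chernoff bounds (Tropp, 2012) to the empirical Gram matrix in a population-orthonormal basis of this space. Its eigenvalues lie in $[1/2,2]$ except with probability at most $Cn\exp(-cn^a)$. Hence Assumption 2 holds with probability tending to one, and we condition on the covariates.

**Approximation.** Put $\kappa=n^{1/(2\alpha+d)}\le k$ and $\lambda^*=\kappa^{-2r}$. Extend $f_0$ beyond the cube and mollify it at scale $1/\kappa$ with a kernel of order $r$. The result $\tilde f$ is bounded, lies within $C\kappa^{-\alpha}$ of $f_0$, and has $r$th derivatives bounded by $C\kappa^{r-\alpha}$.

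Let $\beta^*$ be the coefficients of a local, translation-invariant spline quasi-interpolant of $\tilde f$ that reproduces polynomials of degree below $r$ (de Boor, 2001). Its additional error is at most $Ck^{-r}\kappa^{r-\alpha}\le C\kappa^{-\alpha}$. The coefficients are bounded, and their $r$th differences are at most $Ck^{-r}\kappa^{r-\alpha}$. Therefore

$$n\|f^*-f_0\|_n^2+\lambda^*\gamma^{*\top}P\gamma^*+e(\lambda^*)\le C(n\kappa^{-2\alpha}+\kappa^d)\le Cn^{d/(2\alpha+d)}.$$

If $f_0=0$, the choice $\gamma^*=0$, $\lambda^*=1$ contributes only a constant.

## B Details for penalized transformation models

*Proof of Proposition 8.* Put $\varpi_l=e^{\delta_l}/\sum_{l'}e^{\delta_{l'}}$. We use the following properties of the construction (Brachem & Kneib, 2026, Section 2.1 and Appendix B.1):

- The function $\tilde h_\delta$ is a twice continuously differentiable cubic spline with fixed knots. It equals the identity outside a fixed core interval.
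- It is an injective affine function of $\varpi$.
- Its derivative at each point is a convex combination of $1,D\varpi_1,\dots,D\varpi_D$.

**Derivative bounds.** These properties give $e^{-2|\delta|}\le\tilde h_\delta'\le D$ and $|\tilde h_\delta(x)-x|\le C$. The first and second derivatives of $\tilde h_\delta(x)$ and $\tilde h_\delta'(x)$ in $(x,\delta)$ are bounded, where $\tilde h_\delta'''$ is understood almost everywhere.

Integration by parts gives

$$\tilde\mu_\delta=-\int\{F_Z(\tilde h_\delta(x))-F_Z(x)\}\,dx,\qquad\tilde\sigma_\delta^2+\tilde\mu_\delta^2=1-2\int x\{F_Z(\tilde h_\delta(x))-F_Z(x)\}\,dx.$$

Both integrals run over the core, so they and their first two derivatives in $\delta$ are bounded. The density of $\tilde h_\delta^{-1}(Z)$ is at most $D/\sqrt{2\pi}$, which bounds $\tilde\sigma_\delta$ away from zero.

With $A_1=\tilde\sigma_\delta/\sigma$ and $A_0=\tilde\mu_\delta-A_1\mu$, we have

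$$\ell(y\mid\eta)=-\tfrac12\tilde h_\delta(A_1y+A_0)^2+\log\tilde h_\delta'(A_1y+A_0)+\log A_1+\text{const}.$$

The chain rule yields both derivative bounds of Assumption 1 with $H(y)=C(1+y^2)$. On bounded parameter sets, $p(y\mid\eta)\le Ce^{-cy^2}$. Hence all moments of $H$ are bounded, the score has mean zero, and the Fisher information is continuous.

**Identifiability.** The function $F_Z^{-1}(F(y\mid\eta))$ equals $A_1y+A_0$ for large $|y|$. The distribution thus determines $A_1$ and $A_0$, then $\tilde h_\delta$, then the zero-sum vector $\delta$, and finally $\mu$ and $\sigma$.

**Nondegenerate information.** Suppose that the score vanishes in a direction $\dot\eta$, and denote derivatives in that direction by dots. Then the derivative of $F(y\mid\eta)$ vanishes too, so for all $y$,

$$\tilde h_\delta'(A_1y+A_0)(\dot A_1y+\dot A_0)+\dot{\tilde h}_\delta(A_1y+A_0)=0.$$

Large $|y|$ gives $\dot A_1=\dot A_0=0$. Injectivity gives $\dot\varpi=0$, hence $\dot\delta=0$ on the zero-sum subspace, and hence $\dot\eta=0$. The Fisher information is therefore positive definite, uniformly on compact sets.

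**Hellinger bound.** Suppose that $h^2(\eta_l,\eta_l')/|\eta_l-\eta_l'|^2\to0$ along bounded sequences. Pass to a subsequence along which both sequences and the direction of their difference converge. Identifiability forces the two limits to agree. Fatou's lemma, applied to the difference quotients of $\sqrt p$, then shows that the Fisher information vanishes in the limiting direction. This is a contradiction. ∎
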